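\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NP}{\mathcal{NP}_+}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Angles of functions of sectorial operators]{Exact angles for functions of sectorial operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a sectorial operator with dense range and angle less than $\pi/2$ on a Banach space, and let $f$ be a holomorphic self-map of the right half-plane which is positive on $(0,\infty)$. Batty, Gomilko and Tomilov bounded the sectorial angle of $f(A)$ when $f$ satisfies an integral condition, and also when $A$ has bounded $H^\infty$-calculus of angle less than $\pi/2$. We compute the angle in both cases. For each $f$ we also find the optimal bound over all operators with a given sectorial angle and with bounded $H^\infty$-calculus on a given sector, the half-plane included. Finally, we show that on every Banach space the supremum over $f$ of the angles of $f(A)$ is the $H^\infty$-angle of $A$, whenever the calculus on the half-plane is bounded. As a consequence, a question of those authors has a negative answer.
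\end{abstract}

\maketitle

\section{Introduction}

The holomorphic functional calculus assigns a closed operator $f(A)$ to a sectorial operator $A$ and a function $f$ of moderate growth on a sector $\Sigma_\theta:=\{z\neq0:|\arg z|<\theta\}$. In semigroup theory one needs to know the sectorial angle of $f(A)$, because it determines the sector in which $e^{-tf(A)}$ is holomorphic and bounded. We study this angle for the class $\NP$ of holomorphic maps of $\C_+:=\Sigma_{\pi/2}$ into itself which are positive on $\Sigma_0:=(0,\infty)$.

For a closed, densely defined operator $B$, we write $B\in\Sect(\omega)$ if $\sigma(B)\subset\overline\Sigma_\omega$ and $z(z-B)^{-1}$ is bounded outside each larger sector. The least such $\omega$ is denoted by $\omega(B)$. \emph{Throughout the paper, $A$ is a sectorial operator with dense range on a non-zero complex Banach space $X$, and $\omega(A)<\pi/2$.} We let $\omega_H(A)$ be the infimum of those $\theta>\omega(A)$ for which $A$ has bounded $H^\infty$-calculus on $\Sigma_\theta$, with $\inf\emptyset=\infty$.

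Sectoriality of $f(A)$ was established for complete Bernstein functions by Hirsch \cite{H}, and the inequality $\omega(f(A))\le\omega(A)$ for those functions by Berg, Boyadzhiev and deLaubenfels \cite{BBL}. Gomilko and Tomilov \cite{GT} extended the inequality to all Bernstein functions; later proofs are in \cite{BGT21} and \cite{BGT23}. Our starting point is the paper \cite{BGT} of Batty, Gomilko and Tomilov, which has two principal results. The first \cite[Corollary 4.10]{BGT} is that $\omega(f(A))\le\omega(A)$ for every $f$ in the class $\E$ of $\NP$-functions satisfying
\begin{equation}\label{defE}
\sup_{r>0}\int_0^\infty\frac{r\,|\im f(te^{i\theta})|}{(r+f(t))^2}\,\frac{dt}{t}<\infty,\qquad 0<\theta<\pi/2.
\end{equation}
This class contains the products of powers of Bernstein functions in \cite[Theorem 1.2]{BGT}. The second \cite[Theorems 1.1 and 4.3]{BGT} compares the following properties, where $\omega(A)<\theta<\pi/2$ and the labels are those of \cite[Theorem 4.3]{BGT}.
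\begin{itemize}
\item[(i)] The $H^\infty$-calculus of $A$ on $\Sigma_\theta$ is bounded.
\item[(ii)] $f(A)\in\Sect(\theta)$ for all $f\in\NP$.
\item[(v)] The $H^\infty$-calculus of $A$ on $\C_+$ is bounded.
\end{itemize}
It is shown there that (i)$\implies$(ii)$\implies$(v), with equivalence on Hilbert spaces. Whether (v) implies (ii) on Banach spaces was left open. These results lead to three problems, of which the first is the question (Q5) of \cite{BGT}.
\begin{itemize}
\item[(P1)] Which operators $A$ have the property (ii)?
\item[(P2)] For a given $f$, what is the best bound for $\omega(f(A))$ under (i) or (v)?
\item[(P3)] For given $f$ and $A$, what is the value of $\omega(f(A))$?
\end{itemize}
The following theorem settles (P1) on all Banach spaces. It is proved in Section \ref{opt}.

\begin{thm}\label{TA}
For $\theta\in[0,\pi/2)$, the following are equivalent.
\begin{enumerate}[\rm(a)]
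\item $\omega_H(A)\le\theta$.
\item $f(A)\in\Sect(\theta)$ for all $f\in\NP$.
\item $\sigma(f(A))\subset\overline\Sigma_\theta$ for all $f\in\NP$.
\end{enumerate}
If $A$ has bounded $H^\infty$-calculus on $\C_+$, then
\begin{equation}\label{supf}
\sup_{f\in\NP}\omega(f(A))=\omega_H(A).
\end{equation}
Moreover, $-f(A)$ generates a sectorially bounded holomorphic semigroup for every $f\in\NP$ if and only if $\omega_H(A)<\pi/2$.
\end{thm}

The answer to (P2) depends on how often $f$ takes non-real values of the same size. Let $Q_j:=\{z:e^j\le|z|<e^{j+1}\}$. For $0<\varphi<\pi/2$ and $\gamma>0$, let $L_f(\varphi,\gamma)$ be the supremum over $r>0$ of the number of $j\in\Z$ such that $Q_j$ meets the set
\begin{equation}\label{level}
\{z\in\Sigma_\varphi:\ r\le|f(z)|\le2r,\ |\arg f(z)|\ge\gamma\}.
\end{equation}
For $0\le\omega<\theta\le\pi/2$, define
\begin{align*}
\mu_f(\omega)&:=\sup_{t>0}|\arg f(te^{i\omega})|,\\
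\nu_f(\theta)&:=\inf\Big\{\gamma>0:\ \sup_{0<\varphi<\theta}(\theta-\varphi)\log^+L_f(\varphi,\gamma)<\infty\Big\}.
\end{align*}
Since $|\arg f(z)|\le|\arg z|$ \cite[Proposition 2.1]{BGT}, we have $\mu_f(\omega)\le\omega$ and $\nu_f(\theta)\le\theta$.

\begin{thm}\label{TB}
Let $0\le\omega<\theta\le\pi/2$.
\begin{enumerate}[\rm1.]
\item If $A\in\Sect(\omega)$ has bounded $H^\infty$-calculus on $\Sigma_\theta$, then
\[
\omega(f(A))\le\max\big(\mu_f(\omega),\nu_f(\theta)\big),\qquad f\in\NP.
\]
\item For each $p\in(2,\infty)$ there is such an operator $A$, on a closed subspace of $L^p(\R)$, for which equality holds for all $f\in\NP$ simultaneously.
\end{enumerate}
\end{thm}

Thus $\omega(f(A))\le\omega(A)$ for all $A$ satisfying (v) if and only if $\nu_f(\pi/2)=0$. This condition is strictly weaker than \eqref{defE} (Example \ref{slow}). It fails for some $f\in\NP$, and (v) does not imply (ii) for any $\theta<\pi/2$ (Corollary \ref{noconv}).

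For (P3) we need quantities involving both $f$ and $A$. We give the norm of a resolvent the value $\infty$ on the spectrum, and we put
\[
\alpha_f(A):=\inf\Big\{\gamma>0:\ \|z(z-A)^{-1}\|\text{ is bounded on }\{z\in\C_+:|\arg f(z)|\ge\gamma\}\Big\}.
\]
For $z\in\C_+\setminus\sigma(A)$, let
\[
D(z):=z(z-A)^{-1}-|z|(|z|+A)^{-1}.
\]
Let $Z_\varphi(\lambda):=\{z\in\Sigma_\varphi:f(z)=\lambda\}$, and let $\RR_\varphi(\lambda)$ be the $R$-bound of $\{D(z):z\in Z_\varphi(\lambda)\}$, as recalled in Section \ref{res}. It is $0$ if $Z_\varphi(\lambda)$ is empty, and $\infty$ if $Z_\varphi(\lambda)$ meets $\sigma(A)$. The next theorem replaces both upper bounds of \cite{BGT} by identities, under the same hypotheses.

\begin{thm}\label{TC}
\begin{enumerate}[\rm1.]
\item If $f\in\E$, then $\omega(f(A))=\alpha_f(A)\le\mu_f(\omega(A))$.
\item If $\omega_H(A)<\varphi<\pi/2$ and $f\in\NP$, then
\begin{equation}\label{exact}
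\omega(f(A))=\inf\Big\{\gamma\in(0,\pi):\ \sup_{|\arg\lambda|\ge\gamma}\RR_\varphi(\lambda)<\infty\Big\}.
\end{equation}
When $X$ is a Hilbert space, this number is $\alpha_f(A)$.
\end{enumerate}
\end{thm}

This follows from a two-sided resolvent estimate, Theorem \ref{two}. The formula \eqref{exact} is false if only (v) is assumed (Remark \ref{fail}). For an individual operator with $\omega_H(A)=\pi/2$ and for $f\notin\E$, we obtain only the upper and lower bounds of Theorem \ref{upper}.

Several of our tools come from earlier work. Theorem \ref{TA} rests on the description of $\omega_H(A)$ by imaginary powers, due to Cowling, Doust, McIntosh and Yagi \cite{CDMY}. The randomisation arguments in Section \ref{res} follow Kalton and Weis \cite{KW}. Operators with $\omega(A)<\omega_H(A)<\infty$ were first found by Kalton \cite{Kal}, and on subspaces of $L^p$ by Kalton, Lorist and Weis \cite{KLW}. The operator in Theorem \ref{TB} is modelled on those examples, and the new point is that it is extremal for every $f$. The exponential threshold in the definition of $\nu_f$ is reached from the other side by means of Carleson's corona theorem.

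\section{Value distribution of $\NP$-functions}\label{val}

Let $f\in\NP$. The function $\arg f(e^w)$ is bounded and harmonic on the strip $S_{\pi/2}$, where $S_\theta:=\{w:|\im w|<\theta\}$, and it changes sign under conjugation of $w$. By the maximum principle,
\begin{equation}\label{mu}
|\arg f(z)|\le\mu_f(\omega),\qquad|\arg z|\le\omega<\pi/2.
\end{equation}
Its gradient is bounded on each smaller strip, so $\mu_f$ is continuous.

For $r>0$ and $\lambda\in\C\setminus[0,\infty)$, put
\[
g_r:=\frac{r}{r+f},\qquad u_\lambda:=\frac{\lambda-f}{|\lambda|+f}=\Big(1+\frac{\lambda}{|\lambda|}\Big)g_{|\lambda|}-1.
\]
Then $|g_r|\le1$. We shall often use that $|a+b|\ge\cos(\beta/2)(|a|+|b|)$ when the angle between $a$ and $b$ is at most $\beta\le\pi$. In particular, if $|\arg\lambda|\ge\gamma$, then
\begin{equation}\label{ubd}
|u_\lambda(z)|<2\quad(z\in\C_+),\qquad|u_\lambda(t)|\ge\sin(\gamma/2)\quad(t>0).
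\end{equation}
The zero set of $u_\lambda$ in $\Sigma_\varphi$ is $Z_\varphi(\lambda)$. Blaschke products are those of $\C_+$, so their factors are unimodular multiples of
\[
b_z(w):=\frac{w-z}{w+\overline z}.
\]
Note that $|b_z(w)|\ge\big||w|-|z|\big|/(|w|+|z|)$.

\begin{lemma}\label{fact}
Let $0<\psi<\varphi<\pi/2$ and $0<\gamma<\pi$. There exist an integer $N$ and $c>0$, depending only on $\psi,\varphi,\gamma$, such that the following hold whenever $f\in\NP$ and $|\arg\lambda|\ge\gamma$.
\begin{enumerate}[\rm1.]
\item Counting multiplicities, $u_\lambda$ has at most $N$ zeros in each set $\Sigma_\varphi\cap Q_j$, and at most $NL_f(\varphi,\gamma)$ zeros in $\Sigma_\varphi$.
\item If $B$ is the Blaschke product of the zeros in $\Sigma_\varphi$, then $u_\lambda=Bv$, where $|v|\le2$ on $\C_+$ and $|v|\ge c$ on $\Sigma_\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling and compactness, there exists $\kappa<1$, depending on $\varphi$, such that $|b_z(e^j)|\le\kappa$ for $z\in\Sigma_\varphi\cap Q_j$. If that set contains $n$ zeros, then \eqref{ubd} gives $\sin(\gamma/2)\le|u_\lambda(e^j)|\le2\kappa^n$. This bounds $n$. Moreover $Z_\varphi(\lambda)$ lies in the set \eqref{level} with $r=|\lambda|$.

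Division by $B$ preserves the supremum norm, and $|v|\ge|u_\lambda|$. So $\log(2/|v|)$ is a non-negative harmonic function on $\Sigma_\varphi$ which is at most $\log(2/\sin(\gamma/2))$ on $(0,\infty)$. Harnack's inequality on the arcs $\{te^{is}:|s|\le\psi\}$, whose constant is independent of $t$, bounds it on $\Sigma_\psi$.
\end{proof}

We measure the variation of a holomorphic function along rays by
\[
V_\varphi(h):=\sup_{|s|\le\varphi}\int_0^\infty|h'(te^{is})|\,dt.
\]

\begin{lemma}\label{classE}
Let $f\in\E$ and $0<\varphi<\pi/2$. Then $\sup_{r>0}V_\varphi(g_r)<\infty$, and $L_f(\varphi,\gamma)<\infty$ for every $\gamma>0$.
\end{lemma}

\begin{proof}
Take $q>2$ with $\theta:=\pi/q>\varphi$. By \cite[Proposition 2.4 and Lemma 2.2]{BGT}, $f(\infty)$ exists in $[0,\infty]$ and
\[
g_r(w)=\frac{r}{r+f(\infty)}+\frac q\pi\int_0^\infty\frac{r\im f(te^{i\theta})}{|r+f(te^{i\theta})|^2}\,\frac{t^q}{w^q+t^q}\,\frac{dt}t,\qquad w\in\Sigma_\theta.
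\]
Since $|f(te^{i\theta})|\ge f(t)\cos\theta$ \cite[Proposition 2.1]{BGT}, we have $2|r+f(te^{i\theta})|^2\ge(r+f(t))^2\cos^2\theta$. The function $w\mapsto t^q/(w^q+t^q)$ has $V_\varphi\le\cos^{-2}(q\varphi/2)$ for every $t$. So the first assertion follows from \eqref{defE}.

For the second we may assume that $\gamma<\pi/2$. If $z=t_0e^{is}$ is in the set \eqref{level}, then $|\im g_r(z)|\ge\frac19\sin\gamma$. Cauchy's estimate gives $|wg_r'(w)|\le1/\cos\varphi$ on $\Sigma_\varphi$. Let $\delta:=\frac1{18}\sin\gamma\cos\varphi$. As $g_r$ is real on $(0,\infty)$, we obtain
\[
\frac{\sin\gamma}{18}\le|\im g_r(te^{is})|\le t\int_{-\varphi}^{\varphi}|g_r'(te^{i\sigma})|\,d\sigma,\qquad|\log(t/t_0)|\le\delta.
\]
For $n$ points $z$ in distinct sets $Q_j$, no $t$ belongs to more than two of these intervals. Integration with respect to $dt/t$ yields $n\delta\sin\gamma/9\le4\varphi V_\varphi(g_r)$.
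\end{proof}

The next result is the main step towards the upper bound in Theorem \ref{TB}. It says that $u_\lambda$ is invertible in $H^\infty(\Sigma_\theta)$ modulo functions which are integrable on smaller sectors. We use the corona theorem with bounds (\cite{Car}, \cite[Chapter VIII]{Gar}), transferred conformally to a strip: if $F_1,\dots,F_n\in H^\infty(S_\theta)$ and $0<\delta\le\max_l|F_l|\le M$ on $S_\theta$, then $\sum_lF_lG_l=1$ for some $G_l\in H^\infty(S_\theta)$ whose norms are bounded in terms of $n$, $\delta$ and $M$.

\begin{prop}\label{bez}
Let $f\in\NP$, $0<\varphi<\theta\le\pi/2$ and $\nu_f(\theta)<\gamma<\pi$. There exists $C$ such that, whenever $|\arg\lambda|\ge\gamma$, there are $h,k\in H^\infty(\Sigma_\theta)$ with
\[
u_\lambda h+k=1,\qquad\|h\|_\infty\le C,\qquad\sup_{|s|\le\varphi}\int_0^\infty|k(te^{is})|\,\frac{dt}t\le C.
\]
\end{prop}

\begin{proof}
All constants will be independent of $\lambda$. Choose $\gamma_0\in(\nu_f(\theta),\gamma)$ and $K>0$ such that $L_f(\theta-s,\gamma_0)\le e^{K/s}$ for $0<s<\theta$. If $|u_\lambda(z)|<\delta<1$, then $|f(z)/\lambda-1|\le2\delta/(1-\delta)$. We fix $\delta$ so small that this implies
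\[
|\lambda|/\sqrt2\le|f(z)|\le\sqrt2\,|\lambda|,\qquad|\arg f(z)|\ge\gamma_0.
\]
Let $U(w):=u_\lambda(e^w)$ and
\[
E_j:=\{w\in S_\theta:\ j\le\re w<j+1,\ |U(w)|<\delta\},\qquad J:=\{j\in\Z:E_j\ne\emptyset\}.
\]
For $j\in J$, let $d_j:=\sup\{\theta-|\im w|:w\in E_j\}\in(0,\theta]$. There are at most $e^{K/s}$ indices with $d_j>s$. Hence
\begin{equation}\label{sumd}
\sum_{j\in J}e^{-2K/d_j}=\int_0^\theta\#\{j:d_j>s\}\,\frac{2K}{s^2}e^{-2K/s}\,ds\le2.
\end{equation}

Put $a:=2K/(\theta-\varphi)$ and
\[
e_j^\pm(w):=\exp\Big(-(w-j)^2-\frac a{d_j}(\theta\pm iw)\Big),\qquad j\in J.
\]
For $w=x+iy$ we have $\log|e_j^\pm(w)|=y^2-(x-j)^2-a(\theta\mp y)/d_j$. Therefore
\begin{align}
|e_j^\pm(w)|&\le e^{\theta^2-(x-j)^2},&&|y|<\theta,\label{e1}\\
|e_j^\pm(w)|&\le e^{\theta^2-(x-j)^2}e^{-2K/d_j},&&|y|\le\varphi,\label{e2}\\
|e_j^\pm(w)|&\ge e^{-1-a},&&w\in E_j,\ \pm y\ge0.\label{e3}
\end{align}
Choose an integer $m\ge2$ with $2e^{\theta^2}\sum_{n\ge1}e^{-(mn-1)^2}\le\frac12e^{-1-a}$, and let
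\[
F_l^\pm:=\sum_{j\in J,\ j\equiv l\ (\mathrm{mod}\ m)}e_j^\pm,\qquad l=1,\dots,m.
\]
By \eqref{e1}, these functions are bounded on $S_\theta$ by an absolute constant. If $|U(w)|<\delta$, then $w\in E_j$ for some $j$. By \eqref{e1} and \eqref{e3}, one of the functions $F_l^\pm$ then has modulus at least $\frac12e^{-1-a}$ at $w$. The corona theorem provides $G,G_l^\pm\in H^\infty(S_\theta)$, with bounds independent of $\lambda$, such that
\[
UG+\sum_{l,\pm}F_l^\pm G_l^\pm=1.
\]
Define $h(e^w):=G(w)$ and $k:=1-u_\lambda h$. The integral estimate for $k$ follows from \eqref{e2} and \eqref{sumd}.
\end{proof}

We end this section with three examples concerning $\nu_f$.

\begin{example}\label{per}
For $s>0$ and $a\in\R$, let
\[
f_{s,a}(z):=\exp\big(c_s\sin(s\log z-a)\big),\qquad c_s:=\frac{\pi}{2\sinh(s\pi/2)}.
\]
Then $\arg f_{s,a}(e^{x+iy})=c_s\cos(sx-a)\sinh(sy)$, so $f_{s,a}\in\NP\cap H^\infty(\C_+)$. The value $\exp(ic_s\sinh(sy))$ is taken whenever $sx-a\in2\pi\Z$, hence in infinitely many sets $Q_j$. So
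\[
\nu_{f_{s,a}}(\theta)=c_s\sinh(s\theta).
\]
This tends to $\theta$ as $s\to0+$, and it equals $\pi/2$ when $\theta=\pi/2$.
\end{example}

\begin{example}\label{slow}
Let $f(z):=3+\sin\log\log(e+z)$. Since $\cosh(\pi/2)<3$, $f\in\NP$. Moreover $\arg f(z)\to0$ as $|z|\to0$ and as $|z|\to\infty$, uniformly in $\C_+$. So $L_f(\varphi,\gamma)$ is bounded in $\varphi$ for each $\gamma$, and $\nu_f(\pi/2)=0$. However $f(\infty)$ does not exist, so $f\notin\E$ by \cite[Proposition 2.4]{BGT}.
\end{example}

\begin{example}\label{bdry}
Let $1\le n_1\le n_2\le\cdots$, with $n_j\to\infty$ and $n_j=o(\log j)$. Define
\[
F(w):=c\sum_{j\ge1}e^{-(w-4j)^2}\,\frac{\sin(n_j(w-4j))}{\cosh(n_j\pi/2)},\qquad f(z):=\exp F(\log z),
\]
where $c>0$ is so small that $|F|\le1$ on $S_{\pi/2}$. Then $f\in\NP$, and $f(z)\to1$ as $|z|\to0$ or $|z|\to\infty$ in $\Sigma_\varphi$, for every $\varphi<\pi/2$.

Let $w=4j+iy$ with $y=\pi/2-1/n_j$. The $j$th term of the sum is
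\[
ie^{y^2}\,\frac{\sinh(n_j\pi/2-1)}{\cosh(n_j\pi/2)},
\]
and the fraction is at least $\sinh(\pi/2-1)/\cosh(\pi/2)>1/5$. The other terms have total modulus at most $2e^{y^2}\sum_{l\ge1}e^{-16l^2}$. So $\im F(w)\ge c/10$. Since $1/e\le|f|\le e$, it follows that $L_f\big(\frac\pi2-\frac1{2n_j},\frac c{10}\big)\ge j/3$. Hence $\nu_f(\pi/2)\ge c/10$.
\end{example}

\section{Resolvent estimates}\label{res}

We use the holomorphic functional calculus and its algebraic rules as in \cite[Theorem 1.3.2 and Chapter 2]{Ha}. We also use the Convergence Lemma \cite[Proposition 5.1.4]{Ha}: if $\psi>\omega(A)$, $(h_n)$ is bounded in $H^\infty(\Sigma_\psi)$ with pointwise limit $h$, and $\sup_n\|h_n(A)\|<\infty$, then $h(A)$ is bounded and $h_n(A)\to h(A)$ strongly. Let $\tau(w):=w/(1+w)^2$, so that $|\tau(w)|\le\min(|w|,1/|w|)$ when $\re w\ge0$.

Let $(\ep_j)$ be independent random signs. The \emph{$R$-bound} of a set of operators is the least $C\in[0,\infty]$ such that
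\[
\Ex\Big\|\sum_j\ep_jT_jx_j\Big\|^2\le C^2\,\Ex\Big\|\sum_j\ep_jx_j\Big\|^2
\]
for all finite families $(T_j)$ from the set and $(x_j)$ from $X$. It lies between the supremum and the sum of the norms of the operators, and it equals the supremum on Hilbert spaces.

For $f\in\NP$, the operator $f(A)$ is densely defined \cite[Section 4]{BGT}, and $g_r(A)=r(r+f(A))^{-1}$. So $f(A)$ is sectorial if and only if
\begin{equation}\label{sect}
M:=\sup_{r>0}\|g_r(A)\|<\infty.
\end{equation}
This holds if $A$ has bounded $H^\infty$-calculus on $\C_+$. It also holds if $f\in\E$, by Lemma \ref{classE} and Lemma \ref{norm} in the Appendix. Under \eqref{sect} we have $u_\lambda(A)=(\lambda-f(A))(|\lambda|+f(A))^{-1}$. This operator is invertible exactly when $\lambda\notin\sigma(f(A))$, and its inverse is then $(\lambda+|\lambda|)(\lambda-f(A))^{-1}-I$. Consequently
\begin{equation}\label{Pu}
\tfrac12\|u_\lambda(A)^{-1}\|\le P(\lambda):=1+\|\lambda(\lambda-f(A))^{-1}\|\le1+M\|u_\lambda(A)^{-1}\|.
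\end{equation}
The operator $D(z)$ corresponds to the rational function
\[
\delta_z(w):=\frac z{z-w}-\frac{|z|}{|z|+w}=\frac{(z+|z|)w}{(z-w)(|z|+w)}.
\]
We first recover the resolvent of $A$ from that of $f(A)$.

\begin{lemma}\label{low}
Let $f\in\NP$ satisfy \eqref{sect}, and let $0<\varphi<\pi/2$. Let $\lambda\notin\sigma(f(A))\cup[0,\infty)$ and $z\in Z_\varphi(\lambda)$. Then $z\notin\sigma(A)$ and
\[
D(z)=u_\lambda(A)^{-1}h_z(A),
\]
where $h_z:=u_\lambda\delta_z$ is holomorphic on $\C_+$ and $|h_z(w)|\le C_\varphi|\tau(w/|z|)|$. Moreover $\alpha_f(A)\le\omega(f(A))$.
\end{lemma}

\begin{proof}
Let $t=|z|$ and $\phi(w):=u_\lambda(w)(t+w)/(z-w)$. Since $|u_\lambda/b_z|\le2$,
\[
|\phi(w)|\le\frac{2|t+w|}{|w+\overline z|}\le\frac2{\cos(\varphi/2+\pi/4)},\qquad w\in\C_+.
\]
Now $h_z(w)=(1+z/t)\phi(w)\tau(w/t)$, which gives the bound for $h_z$. By Lemma \ref{norm}, $\|h_z(A)\|\le C$ with $C$ depending only on $A$ and $\varphi$. The identity
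\[
\phi(w)=\Big(1+\frac tz\Big)\Big(h_z(w)+\frac{t\,u_\lambda(w)}{t+w}\Big)-u_\lambda(w)
\]
shows that $\phi(A)$ is bounded. So the invertible operator $u_\lambda(A)$ is the product of the commuting bounded operators $\phi(A)$ and $(z-A)(t+A)^{-1}$. Both are therefore invertible. Thus $z\notin\sigma(A)$, and
\[
u_\lambda(A)D(z)=(z+t)\phi(A)A(t+A)^{-2}=h_z(A).
\]

In particular $\|D(z)\|\le2CP(f(z))$. So if $\gamma>\omega(f(A))$, then $z(z-A)^{-1}$ is bounded on $\{z\in\Sigma_\varphi:|\arg f(z)|\ge\gamma\}$. Taking $\varphi>\omega(A)$, it is also bounded outside $\Sigma_\varphi$. Hence $\alpha_f(A)\le\gamma$.
\end{proof}

In the other direction we have to invert Blaschke products of $A$. For one factor, with $z\in\C_+\setminus\sigma(A)$,
\begin{equation}\label{one}
b_z(A)^{-1}=I-(z+\overline z)(z-A)^{-1},\qquad\|b_z(A)^{-1}\|\le C(1+\|D(z)\|),
\end{equation}
where $C$ depends only on $A$. For lacunary products, the norm is replaced by the $R$-bound.

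\begin{lemma}\label{lac}
Assume that $A$ has bounded $H^\infty$-calculus on $\C_+$, and let $0<\varphi<\pi/2$. Let $B$ be a Blaschke product with simple zeros $z_j\in\Sigma_\varphi\setminus\sigma(A)$, where $\big|\log|z_j/z_k|\big|\ge1$ for $j\ne k$. If the operators $D(z_j)$ have finite $R$-bound $\RR$, then $B(A)$ is invertible and
\[
\|B(A)^{-1}\|\le C(1+\RR),
\]
where $C$ depends only on $A$ and $\varphi$.
\end{lemma}

\begin{proof}
Suppose first that $B$ is finite, and let $\tau_j(w):=\tau(w/|z_j|)$. Then $\sum_j|\tau_j|$ is bounded on $\overline\C_+$ by an absolute constant, $|\tau_j(z_j)|\ge1/4$, and
\[
|z_jB'(z_j)|=\frac{|z_j|}{2\re z_j}\prod_{k\ne j}|b_{z_k}(z_j)|\ge\frac12\prod_{n\ge1}\Big(\frac{e^n-1}{e^n+1}\Big)^2.
\]
So the numbers $a_j:=-\big(z_jB'(z_j)\tau_j(z_j)^2\big)^{-1}$ are bounded by an absolute constant. They are chosen so that the residues cancel in
\[
h:=\frac1B-\sum_ja_j\tau_j^2\delta_{z_j}.
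\]
This rational function has no poles in $\overline\C_+\cup\{\infty\}$. On $i\R$ we have $|B|=1$ and $|\delta_{z_j}|\le1+1/\cos\varphi$. By the maximum principle $|h|\le C_\varphi$ on $\C_+$, and so $\|h(A)\|\le C$. For $x\in X$,
\begin{align*}
B(A)^{-1}x-h(A)x&=\sum_ja_j\tau_j(A)D(z_j)\tau_j(A)x\\
&=\Ex\Big[\Big(\sum_k\ep_ka_k\tau_k(A)\Big)\sum_j\ep_jD(z_j)\tau_j(A)x\Big].
\end{align*}
The operators $\sum_k\ep_ka_k\tau_k(A)$ and $\sum_j\ep_j\tau_j(A)$ are uniformly bounded, by the calculus. So the last expression has norm at most $C\RR\|x\|$.

If $B$ is infinite, let $B_n$ be its partial products. The functions $B_n$ and $B/B_n$ are bounded by $1$, and they converge pointwise to $B$ and $1$. By the Convergence Lemma, $\|x\|\le C(1+\RR)\|B(A)x\|$, and $B(A)B_n(A)^{-1}x=(B/B_n)(A)x\to x$. So $B(A)$ is bounded below and has dense range.
\end{proof}

\begin{thm}\label{two}
Let $0<\gamma<\pi$, and assume one of the following:
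\begin{enumerate}[\rm a)]
\item $f\in\E$ and $\omega(A)<\varphi<\pi/2$;
\item $f\in\NP$ and $\omega_H(A)<\varphi<\pi/2$.
\end{enumerate}
Then there exist $C$ and $n$ such that
\[
C^{-1}\RR_\varphi(\lambda)\le1+\|\lambda(\lambda-f(A))^{-1}\|\le C\big(1+\RR_\varphi(\lambda)\big)^n,\qquad|\arg\lambda|\ge\gamma.
\]
In particular, such a point $\lambda$ is in $\sigma(f(A))$ if and only if $\RR_\varphi(\lambda)=\infty$. In case {\rm b)}, $C$ and $n$ do not depend on $f$.
\end{thm}

\begin{proof}
In both cases \eqref{sect} holds. In case a), Lemmas \ref{fact} and \ref{classE} show that $u_\lambda$ has at most $n$ zeros in $\Sigma_\varphi$, with $n\ge1$ independent of $\lambda$.

For the lower estimate, let $\lambda\notin\sigma(f(A))$ and take $h_z$ from Lemma \ref{low}. All finite sums $\sum\pm h_z(A)$ over distinct points of $Z_\varphi(\lambda)$ have norm at most some constant $C$. In case a) this is because there are at most $n$ terms. In case b) it is because $\sum_z|h_z|$ is uniformly bounded on $\C_+$, by Lemma \ref{fact}(1). Given $z_1,\dots,z_m\in Z_\varphi(\lambda)$, attach a further independent sign $\ep'_z$ to each of the distinct points among them. Then
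\[
\sum_j\ep_jh_{z_j}(A)x_j=\Ex'\Big[\Big(\sum_z\ep'_zh_z(A)\Big)\sum_j\ep_j\ep'_{z_j}x_j\Big].
\]
So the operators $h_z(A)$ have $R$-bound at most $C$. By Lemma \ref{low} and \eqref{Pu}, $\RR_\varphi(\lambda)\le2CP(\lambda)$.

For the upper estimate, let $\RR_\varphi(\lambda)<\infty$. Choose $\omega(A)<\eta<\psi<\varphi$, with $\psi>\omega_H(A)$ in case b), and write $u_\lambda=Bv$ as in Lemma \ref{fact}. By \eqref{Pu}, it suffices to estimate the inverses of $B(A)$ and $v(A)$.

In case b), the calculus on $\Sigma_\psi$ bounds $v(A)$ and its inverse $(1/v)(A)$. Separating the sets $Q_j$ with even and odd $j$, we can write $B$ as a product of at most $2N$ Blaschke products of the type in Lemma \ref{lac}. Hence $\|B(A)^{-1}\|\le C(1+\RR_\varphi(\lambda))^{2N}$.

In case a), \eqref{one} gives $\|B(A)^{-1}\|\le C(1+\RR_\varphi(\lambda))^n$. Let $\Omega$ be the set of $t>0$ such that $|\log(t/|z|)|\le1$ for some zero $z$ of $B$, so that $\int_\Omega dt/t\le2n$. Let $|\arg w|\le\eta$. If $|w|\in\Omega$, we use Cauchy's estimate $|wv'(w)|\le2/\cos\eta$. If $|w|\notin\Omega$, then $|B(w)|\ge3^{-n}$, and
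\[
|v'(w)|=\Big|\frac{u_\lambda'(w)-v(w)B'(w)}{B(w)}\Big|\le2\cdot3^n\Big(|g_{|\lambda|}'(w)|+\sum_z|b_z'(w)|\Big),
\]
the sum being over the zeros with multiplicity. Since $V_\eta(b_z)\le2/\cos^2\varphi$, Lemma \ref{classE} shows that $V_\eta(v)$ is bounded independently of $\lambda$. Also $V_\eta(1/v)\le c^{-2}V_\eta(v)$. So Lemma \ref{norm} bounds both $v(A)$ and $(1/v)(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Theorem \ref{two} gives \eqref{exact} in both cases a) and b). If $f\in\E$, or if $X$ is a Hilbert space, then $\RR_\varphi(\lambda)$ is comparable to $\sup\{\|D(z)\|:z\in Z_\varphi(\lambda)\}$, uniformly for $|\arg\lambda|\ge\gamma$. Since $D(z)-z(z-A)^{-1}$ is bounded, and $z(z-A)^{-1}$ is bounded outside $\Sigma_\varphi$, the right-hand side of \eqref{exact} is then $\alpha_f(A)$.

Finally, for all $f\in\NP$,
\begin{equation}\label{almu}
\alpha_f(A)\le\mu_f(\omega)\qquad\text{if }\omega(A)\le\omega<\pi/2.
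\end{equation}
Indeed, if $\gamma>\mu_f(\omega)$, then $\gamma>\mu_f(\omega')$ for some $\omega'>\omega$, and by \eqref{mu} the set where $|\arg f|\ge\gamma$ lies outside $\Sigma_{\omega'}$.
\end{proof}

\begin{example}
Let $A$ be invertible, and let $\omega_\infty$ be the infimum of those $\psi>0$ for which $z(z-A)^{-1}$ is bounded for large $z$ outside $\Sigma_\psi$. Let $f\in\E$, and suppose that $f(st)/f(t)\to s^\rho$ as $t\to\infty$, for each $s>0$. By Vitali's theorem, $\arg f(z)-\rho\arg z\to0$ as $|z|\to\infty$ in $\Sigma_\varphi$, for $\varphi<\pi/2$. A sequence along which $\|z(z-A)^{-1}\|\to\infty$ can accumulate only on $\sigma(A)$ or at infinity. So Theorem \ref{TC} gives
\[
\omega(f(A))=\max\Big(\sup_{z\in\sigma(A)}|\arg f(z)|,\ |\rho|\,\omega_\infty\Big).
\]
This applies with $\rho=1/2$ to the function $\sqrt{z(1-e^{-z})}$ considered in \cite{BGT}.
\end{example}

The next result includes the calculus on the half-plane.

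\begin{thm}\label{upper}
Assume that $A$ has bounded $H^\infty$-calculus on $\Sigma_\theta$, where $\omega(A)<\theta\le\pi/2$. Then
\[
\alpha_f(A)\le\omega(f(A))\le\max\big(\alpha_f(A),\nu_f(\theta)\big),\qquad f\in\NP.
\]
\end{thm}

\begin{proof}
The first inequality is in Lemma \ref{low}. Let $\max(\alpha_f(A),\nu_f(\theta))<\gamma<\pi$, and choose $\omega(A)<\eta<\psi<\varphi<\theta$. For $|\arg\lambda|\ge\gamma$, write $u_\lambda=Bv$ as in Lemma \ref{fact}. Since $\gamma>\nu_f(\theta)$, $L_f(\varphi,\gamma)$ is finite, so the number of factors of $B$ is bounded independently of $\lambda$. Since $\gamma>\alpha_f(A)$, \eqref{one} bounds $B(A)^{-1}$ independently of $\lambda$.

With $h$ and $k$ from Proposition \ref{bez},
\[
1/v=Bh+k/v\qquad\text{on }\Sigma_\psi.
\]
The operator $(Bh)(A)$ is bounded by the calculus on $\Sigma_\theta$, and $(k/v)(A)$ is bounded by Lemma \ref{norm}, since $|v|\ge c$ on $\Sigma_\psi$. Both bounds are independent of $\lambda$. So $u_\lambda(A)^{-1}$ is uniformly bounded, and \eqref{Pu} shows that $\omega(f(A))\le\gamma$.
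\end{proof}

\section{Optimal angles}\label{opt}

We now construct the extremal operator. Fix $\theta\in(0,\pi/2]$ and $p\in(2,\infty)$. Let $H$ be the Hardy space $H^2(S_\theta)$. By the Paley--Wiener theorem, it consists of the functions
\[
G(w)=\int_\R\widehat G(\xi)e^{i\xi w}\,d\xi,\qquad\|G\|_H^2:=\int_\R|\widehat G(\xi)|^2\cosh(2\theta\xi)\,d\xi<\infty,
\]
and this norm is a constant multiple of the $L^2$-norm on $\partial S_\theta$. So multiplication by $U\in H^\infty(S_\theta)$ has norm at most $\|U\|_\infty$ on $H$, and by duality on the Hilbert space $H^*$. A functional $G\mapsto\int m\widehat G$ has squared norm $\int|m(\xi)|^2/\cosh(2\theta\xi)\,d\xi$. We regard $x\in L^2(\R)$ as the functional $G\mapsto\int_\R xG$, so that $\|x\|_{H^*}\le\sqrt{2\pi}\|x\|_2$. A norm of this kind underlies the example in \cite{Kal}.

Let $Y$ be the completion of $L^2(\R)\cap L^p(\R)$ in the norm
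\[
\|x\|_Y:=\|x\|_{H^*}+\|x\|_p.
\]
The natural map $Y\to L^p$ is injective. Indeed, if $x_n\to0$ in $L^p$ and $x_n\to\ell$ in $H^*$, then $\ell$ vanishes on the dense set of $G\in H$ with $\widehat G\in C_c^\infty(\R)$. So $Y$ is a space of functions, and we define
\[
(A_\theta x)(s):=e^sx(s),
\]
with maximal domain in $Y$.

\begin{lemma}\label{model}
The operator $A_\theta$ belongs to $\Sect(0)$, has dense range, and has bounded $H^\infty$-calculus on $\Sigma_\theta$. For $h\in H^\infty(\Sigma_\theta)$, $h(A_\theta)$ is multiplication by $h(e^s)$.
\end{lemma}

\begin{proof}
The compactly supported functions in $L^p$ are dense in $Y$, and they lie in the domain and the range of $A_\theta$. For $h\in H^\infty(\Sigma_\theta)$, multiplication by $h(e^s)$ has norm at most $\|h\|_\infty$ on $Y$. Let $|\arg z|\ge\gamma>0$. Then
\[
\frac z{z-e^s}=\frac{|z|}{|z|+e^s}+\delta_z(e^s),\qquad|\delta_z(e^s)|\le\frac{2e^{-|s-\log|z||}}{\sin(\gamma/2)}.
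\]
The first term is a contractive multiplier of $Y$. Since $p>2$, H\"older's inequality shows that the second multiplies $L^p$ into $L^2\cap L^p$, with a bound independent of $z$. Hence $A_\theta\in\Sect(0)$. The description of $h(A_\theta)$ follows from Cauchy's formula when $h/\tau$ is bounded, and then in general from the Convergence Lemma.
\end{proof}

Evaluation at a point of $S_\theta$ is an eigenvector in $H^*$ for all multipliers. We approximate it by a function on $\R$, at a cost which is exponential in the reciprocal of the distance to the boundary.

\begin{lemma}\label{eig}
For each $\epsilon\in(0,1/2)$ there exists $K>0$ with the following property. If $w_0=s_0+iy\in S_\theta$ and $d=\theta-|y|$, then there exists $x\in L^2\cap L^p$ such that
\[
\|x\|_{H^*}\ge\frac12,\qquad|x(s)|\le\frac{e^{K/d}}{1+(s-s_0)^2},\qquad\|Ux\|_{H^*}\le|U(w_0)|+\epsilon\|U\|_\infty
\]
for all $s\in\R$ and $U\in H^\infty(S_\theta)$.
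\end{lemma}

\begin{proof}
By translation we may take $s_0=0$. The functional $\ell(G):=G(iy)=\int e^{-y\xi}\widehat G(\xi)\,d\xi$ satisfies $U\ell=U(iy)\ell$ and
\[
\|\ell\|_{H^*}^2\ge\int_0^\infty e^{-2d\xi}\,d\xi=\frac1{2d}\ge\frac1\pi.
\]
Fix $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Put $b:=2+\log(1/\epsilon)$, $R:=b/d\ge1$, and
\[
x_0(s):=\frac1{2\pi}\int_\R\chi(\xi/R)e^{-y\xi}e^{-is\xi}\,d\xi.
\]
Then $\int x_0G=\int\chi(\xi/R)e^{-y\xi}\widehat G(\xi)\,d\xi$, and so
\[
\|x_0-\ell\|_{H^*}^2\le4\int_R^\infty e^{-2d\xi}\,d\xi=\frac{2e^{-2b}}d\le\epsilon^2\|\ell\|_{H^*}^2.
\]
Two integrations by parts give $(1+s^2)|x_0(s)|\le CRe^{\pi R}$, where $C$ depends only on $\chi$. Since $d\le\pi/2$, the function $x:=x_0/\|\ell\|_{H^*}$ has the three properties for a suitable $K$.
\end{proof}

\begin{thm}\label{attain}
For every $f\in\NP$, $\omega(f(A_\theta))=\nu_f(\theta)$.
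\end{thm}

\begin{proof}
By \eqref{almu}, $\alpha_f(A_\theta)=0$. So $\omega(f(A_\theta))\le\nu_f(\theta)$ by Theorem \ref{upper}.

Let $\omega(f(A_\theta))<\gamma<\pi$. By \eqref{Pu} there exists $C_0\ge1$ such that $\|u_\lambda(A_\theta)^{-1}\|\le C_0$ for $|\arg\lambda|\ge\gamma$. Let $\epsilon:=1/(12C_0)$, and take $K$ from Lemma \ref{eig}. The annulus $\{r\le|\zeta|\le2r\}$ can be covered by $m$ sets of diameter at most $\epsilon r$, where $m$ depends only on $\epsilon$.

Let $0<d<\theta$, $\varphi=\theta-d$ and $r>0$, and suppose that the set \eqref{level} contains $l\ge1$ points in distinct sets $Q_j$. Among them are points $z_1,\dots,z_n$, with $n\ge l/m$, whose images under $f$ lie in the same member of the cover. Put $\lambda:=f(z_1)$ and $U(w):=u_\lambda(e^w)$. Then $|\arg\lambda|\ge\gamma$ and $|U(\log z_j)|\le\epsilon$. Take $x_j$ from Lemma \ref{eig} for $w_0=\log z_j$, and let $x:=\sum_{j=1}^n\ep_jx_j$. Since $H^*$ is a Hilbert space and $\|U\|_\infty\le2$,
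\[
\Ex\|x\|_{H^*}^2\ge n/4,\qquad\Ex\|Ux\|_{H^*}^2\le9\epsilon^2n.
\]
The function $\sum_j(1+(s-\log|z_j|)^2)^{-1}$ is bounded by an absolute constant, and its integral is $\pi n$. Hence $\|x\|_p\le C_1e^{K/d}n^{1/p}$ for all choices of signs, with $C_1$ absolute. From $\|x\|_Y\le C_0\|Ux\|_Y$ we obtain
\[
\tfrac12\sqrt n\le C_0\big(3\epsilon\sqrt n+2C_1e^{K/d}n^{1/p}\big),
\]
that is, $n^{1/2-1/p}\le8C_0C_1e^{K/d}$. Therefore
\[
L_f(\theta-d,\gamma)\le m\big(8C_0C_1e^{K/d}\big)^{2p/(p-2)},\qquad0<d<\theta,
\]
and so $\nu_f(\theta)\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}]
The first part follows from Theorem \ref{upper} and \eqref{almu}. For the second, let $M_\omega$ be multiplication by $e^{s+i\omega}$ on $L^p(\R)$, and let $A:=A_\theta\oplus M_\omega$. Then $A\in\Sect(\omega)$ has dense range and bounded $H^\infty$-calculus on $\Sigma_\theta$. The operator $f(M_\omega)$ is multiplication by $f(e^{s+i\omega})$, so its angle is $\mu_f(\omega)$. Theorem \ref{attain} now gives the equality. The space $Y\oplus L^p$ is a closed subspace of $H^*\oplus L^p\oplus L^p$, which embeds isomorphically in $L^p(\R)$ because separable Hilbert spaces do.
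\end{proof}

To obtain \eqref{supf} for an arbitrary operator we use the following known result \cite[Theorem 5.4]{CDMY}; see also \cite[Chapter 4]{KLW}. If $A$ has bounded $H^\infty$-calculus on some sector, then $(A^{is})_{s\in\R}$ is a $C_0$-group and
\begin{equation}\label{bip}
\omega_H(A)=\inf\Big\{\beta\ge0:\ \sup_{s\in\R}e^{-\beta|s|}\|A^{is}\|<\infty\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{TA}]
Assume first that $A$ has bounded $H^\infty$-calculus on $\C_+$, and let $\beta:=\omega_H(A)\le\pi/2$. Theorem \ref{TB}, applied on $\C_+$ if $\beta=\pi/2$ and on sectors slightly larger than $\Sigma_\beta$ otherwise, shows that $\omega(f(A))\le\beta$ for all $f\in\NP$.

Let $s>0$. By \eqref{bip} and the spectral radius formula, one of $A^{is}$ and $A^{-is}$ has spectral radius $e^{s\beta}$. So $\sigma(A^{is})$ contains a point $\zeta_0=e^{ia\pm s\beta}$, for some $a\in\R$ and some choice of sign. The function in Example \ref{per} is $f_{s,a}(z)=\Phi(z^{is})$, where
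\[
\Phi(\zeta):=\exp\Big(\frac{c_s}{2i}\big(e^{-ia}\zeta-e^{ia}\zeta^{-1}\big)\Big),\qquad\zeta\ne0.
\]
The calculus is a bounded homomorphism on $H^\infty(\C_+)$, so $f_{s,a}(A)=\Phi(A^{is})$. By the spectral mapping theorem for bounded operators,
\begin{equation}\label{point}
\exp\big(\mp ic_s\sinh(s\beta)\big)=\Phi(\zeta_0)\in\sigma(f_{s,a}(A)).
\end{equation}
Since $c_s\sinh(s\beta)\to\beta$ as $s\to0+$, this proves \eqref{supf}. In particular (a) implies (b), and it is clear that (b) implies (c).

Next we show, by a symmetrisation as in \cite{BGT}, that $A$ has bounded $H^\infty$-calculus on $\C_+$ as soon as $-1\notin\sigma(f(A))$ for all $f\in\NP$. Let $h\in H^\infty(\C_+)$ be real on $(0,\infty)$, with $\|h\|_\infty<1$. Then $f:=(1-h)/(1+h)\in\NP$, and $h(A)=2(1+f(A))^{-1}-I$ is bounded. Such functions span $H^\infty(\C_+)$, as one sees by considering $h(z)\pm\overline{h(\overline z)}$ for general $h$.

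Thus \eqref{point} is available under (c), and it gives $c_s\sinh(s\beta)\le\theta$ for all $s>0$. So (c) implies (a). It is also available if every $f(A)$ is sectorial of angle less than $\pi/2$. Then it excludes $\beta=\pi/2$, since in that case the point in \eqref{point} is $\mp i$. Conversely, if $\beta<\pi/2$, then all $f(A)$ belong to $\Sect(\beta)$.
\end{proof}

We can now answer the question from \cite{BGT}.

\begin{cor}\label{noconv}
Let $0<\theta<\pi/2$. Neither of the implications {\rm(i)}$\implies${\rm(ii)}$\implies${\rm(v)} can be reversed, even for operators of angle $0$ on subspaces of $L^p$, $2<p<\infty$.
\end{cor}

\begin{proof}
The operator $A_{\pi/2}$ satisfies (v). By Theorem \ref{attain} and Example \ref{per},
\[
\omega\big(f(A_{\pi/2})\big)=\frac\pi2\qquad\text{for}\qquad f(z)=\exp\Big(\frac{\pi\sin\log z}{2\sinh(\pi/2)}\Big).
\]
So (ii) fails.

The same results and \eqref{supf} show that $\omega_H(A_\theta)=\theta$. On $Y\oplus Y$, consider
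\[
A:=\begin{pmatrix}A_\theta&A_\theta\\0&A_\theta\end{pmatrix},\qquad\dom(A):=\dom(A_\theta)\oplus\dom(A_\theta).
\]
It has dense range, and the off-diagonal entry of its resolvent is $A_\theta(z-A_\theta)^{-2}$. So $A\in\Sect(0)$, and $h(A)$ has diagonal entries $h(A_\theta)$ and off-diagonal entry $(zh')(A_\theta)$. If $h$ is bounded on a sector larger than $\Sigma_\theta$, then $zh'$ is bounded on $\Sigma_\theta$. Hence $\omega_H(A)\le\theta$, and (ii) holds. On the other hand, for $s>0$,
\[
\max_\pm\|A^{\pm is}\|\ge s\max_\pm\|A_\theta^{\pm is}\|\ge se^{s\theta},
\]
while $|z^{\pm is}|\le e^{s\theta}$ on $\Sigma_\theta$. So (i) fails.
\end{proof}

\begin{remark}\label{fail}
The assumption $\omega_H(A)<\pi/2$ in Theorem \ref{TC} cannot be weakened to (v), even if $f(0+)=f(\infty)=1$. Take $A=A_{\pi/2}$ and $f$ from Example \ref{bdry}. For $\varphi<\pi/2$ and $\gamma>0$, the set $\{z\in\Sigma_\varphi:|\arg f(z)|\ge\gamma\}$ is relatively compact in $\C_+\setminus\R$. So $D(z)$ is bounded on it, and the sets $Z_\varphi(\lambda)$ with $|\arg\lambda|\ge\gamma$ have bounded cardinality by Lemma \ref{fact}. The right-hand side of \eqref{exact} is therefore $0$, but $\omega(f(A))=\nu_f(\pi/2)>0$.
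\end{remark}

\begin{remark}
In the introduction of \cite{BGT}, the property (ii) is printed with the angle of $A$ in place of $\theta$. We have followed the version proved in \cite[Theorem 4.3]{BGT}. By Theorem \ref{TA}, the other version holds if and only if $\omega_H(A)=\omega(A)$, and $A_\theta$ shows that it does not follow from (i).
\end{remark}

\section{Appendix: Norm estimates}

The first estimate below is standard. The second is a form of the bound for the Hardy--Sobolev calculus of \cite{BGT23}. We include a direct proof within the holomorphic calculus.

\begin{lemma}\label{norm}
Let $\omega(A)<\eta<\psi\le\pi/2$. There exists $C$ such that, for all $h\in H^\infty(\Sigma_\psi)$,
\[
\|h(A)\|\le C\int_{\partial\Sigma_\eta}|h(z)|\,\frac{|dz|}{|z|},\qquad\|h(A)\|\le C\big(\|h\|_\infty+V_\eta(h)\big).
\]
In each case $h(A)$ is bounded when the right-hand side is finite.
\end{lemma}

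\begin{proof}
The functions $\chi_n(z):=n/(n+z)-1/(1+nz)$ tend to $1$ pointwise, with $|\chi_n|\le2$ and $V_\eta(\chi_n)\le4$. Replacing $h$ by $h\chi_n$ and using the Convergence Lemma, we may assume that $h/\tau$ is bounded. With $T(z):=z(z-A)^{-1}$, we then have
\[
h(A)=\frac1{2\pi i}\int_0^\infty\Big(h(te^{-i\eta})T(te^{-i\eta})-h(te^{i\eta})T(te^{i\eta})\Big)\frac{dt}t,
\]
which gives the first estimate.

Since $|h(te^{\pm i\eta})-h(t)|\le t\int_0^\eta|h'(te^{\pm is})|\,ds$, replacing $h(te^{\pm i\eta})$ by $h(t)$ changes the integral by at most $CV_\eta(h)$ in norm. The function
\[
W(t):=\frac1{2\pi}\int_\eta^{2\pi-\eta}T(te^{is})\,ds,\qquad t>0,
\]
is bounded, and $2\pi i\,tW'(t)=T(te^{-i\eta})-T(te^{i\eta})$. So the modified integral is
\[
\int_0^\infty h(t)W'(t)\,dt=-\int_0^\infty h'(t)W(t)\,dt,
\]
whose norm is at most $CV_\eta(h)$.
\end{proof}

\end{document}
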